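# A $\mathbf C_+$-ACTION ON A CONTRACTIBLE THREEFOLD THAT CANNOT BE REDUCED TO A TRANSLATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct a smooth contractible affine threefold $X$ with trivial Makar-Limanov invariant, and a $\mathbf C_+$-action on it that cannot be joined to a free action by any chain of actions in which consecutive members share a nonconstant invariant. Hence either there is an exotic $\mathbf C^3$ with trivial Makar-Limanov invariant, or some $\mathbf C_+$-action on $\mathbf C^3$ is not obtained from a translation by local slice constructions.

**1. Introduction.** Rentschler [Re] described all $\mathbf C_+$-actions on $\mathbf C^2$. In dimension three Kaliman [Ka04] proved that free actions on $\mathbf C^3$ are translations, and Kaliman and Saveliev [KaSa] extended this to smooth contractible affine threefolds. For actions with fixed points, Freudenburg [Fr97] introduced the local slice construction. It replaces an action by another one that shares a nonconstant invariant with it. His examples, and Daigle's classification of the homogeneous actions [Da07], lead to the following question (see [Da04], [Fr17]).

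(I) *Up to an invariant factor, is every $\mathbf C_+$-action on $\mathbf C^3$ obtained from a translation by finitely many local slice constructions?*

The Makar-Limanov invariant ${\rm ML}(X)$ is the ring of functions invariant under all $\mathbf C_+$-actions on $X$. It distinguishes the Russell cubic from $\mathbf C^3$ [ML96], and it detects recent counterexamples to cancellation in higher dimensions [ADWW]. One would like to know whether it always suffices in dimension three (compare the problem of flexible exotic affine spaces in [AFKKZ]).

(II) *Is every smooth contractible affine threefold with ${\rm ML}(X)=\mathbf C$ isomorphic to $\mathbf C^3$?*

We know of no published answer to either question. We show that they cannot both have a positive answer.

Our threefold is a modification of $\mathbf C^3$ along the cone $xy=z^4$, centered at a rational curve with five branches through the vertex. It turns out to be smooth and contractible (Proposition 2.3). It carries an action that degenerates over the two coordinate axes of the quotient plane, and such an action is encoded by two polynomial curves. Passing to a neighboring action changes one of these curves by an automorphism of a surface $xy=z^n$ (Proposition 4.3). For our curves such changes never bring a degree below 4 (Proposition 3.3). This gives the main result.

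**Theorem 1.** *There is a smooth contractible affine threefold $X$ with ${\rm ML}(X)=\mathbf C$, and a nontrivial $\mathbf C_+$-action $\Phi_0$ on $X$, with the following property. Let $\Phi_0,\Phi_1,\dots,\Phi_m$ be nontrivial $\mathbf C_+$-actions on $X$ such that any two consecutive ones have a common nonconstant invariant. Then $\Phi_m$ has quotient $\mathbf C^2$ and has fixed points.*

**Corollary 2.** *At least one of the questions* (I) *and* (II) *has a negative answer.*

This falls short of our aim, which was to refute (II). We expect that $X\not\simeq\mathbf C^3$, but we have not proved it. Theorem 1 and Corollary 2 are unconditional.

Below, actions are identified with locally nilpotent derivations, and a *kernel* is the kernel of a nonzero locally nilpotent derivation.

**2. The threefold $X$.**

Put $F=xy-z^4$, $S=F^{-1}(0)\subset\mathbf C^3$ and $\rho=1+u^5$. Let $C\subset S$ be the curve
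$$(x,y,z)=(u^4\rho,\ \rho^3,\ u\rho).$$
The five roots of $\rho$ go to the origin $o$. Put
$$h=y-xz,\qquad \varepsilon=1-y+3xz,\qquad \Pi=3x^2z^2-\varepsilon y,\qquad Q=x^3z^3-y\Pi=y^2-h^3 .$$
Let $X^*\subset(\mathbf C^3\setminus o)\times\mathbf C^2_{\xi,\eta}$ be given by $e_1=e_2=0$, where
$$e_1=x\eta-z^3\xi+\Pi,\qquad e_2=z\eta-y\xi+x^3 .$$

**Lemma 2.1.** *The threefold $X^*$ is smooth, and its projection to $\mathbf C^3$ is an isomorphism over $\mathbf C^3\setminus S$. Over $\{y\neq0\}$ it is the hypersurface $F\eta=Q$. The divisor $E^*$ of $F$ on $X^*$ is reduced and isomorphic to $(C\setminus o)\times\mathbf C$, and $C\setminus o\simeq\{u:\rho\ne0\}$.*

*Proof.* The system is linear in $\xi,\eta$ with determinant $\pm F$, which gives the isomorphism over $\mathbf C^3\setminus S$. If $F=y=0$ then $z=0$, and $e_2=0$ gives $x=0$. Hence the sets $\{F\ne0\}$ and $\{y\neq0\}$ cover $X^*$. On the second one $e_2=0$ determines $\xi$, and $ye_1-z^3e_2=F\eta-Q$.

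On the scheme $\{F=Q=0,\ y\ne0\}$ the function $\gamma=y/h$ is invertible and satisfies $\gamma^2=h$, $\gamma^3=y$. Put $u=z/\gamma$. Then $x=z^4/y=u^4\gamma$, and $h=y-xz$ becomes $\gamma=1+u^5$. So this scheme is the smooth curve $C\setminus o\simeq\{\rho\neq0\}$. In particular $dF$ and $dQ$ are independent along it, and the hypersurface $F\eta=Q$ is smooth. $\square$

We now fill in the fiber over $o$. Put $U=\{\varepsilon\ne0\}\subset\mathbf C^3$ and
$$\lambda=\varepsilon z-x\xi,\qquad \Theta=\xi^5-3\varepsilon x\xi^3+\varepsilon^4,$$
$$M=\xi^2(\lambda^2+3\lambda x\xi+3x^2\xi^2)-3\varepsilon x^2\xi(\lambda+2x\xi).$$
We have $\varepsilon e_2-\xi e_1=\lambda\eta+z^3\xi^2-3x^2z^2\xi+\varepsilon x^3$. Substituting $\varepsilon z=\lambda+x\xi$ gives
$$\varepsilon^3(\varepsilon e_2-\xi e_1)=\lambda(\varepsilon^3\eta+M)+x^3\Theta .\tag{1}$$
Let $W\subset U\times\mathbf C^3_{\xi,\eta,\zeta}$ be given by
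$$e_1=0,\qquad x^3\zeta+\varepsilon^3\eta+M=0,\qquad \lambda\zeta=\Theta .\tag{2}$$

**Lemma 2.2.** *Forgetting $\zeta$ identifies $W$ with $X^*$ over $U\setminus o$. The fiber of $W$ over $o$ consists of five disjoint lines, and $W$ is smooth of dimension 3 along them.*

*Proof.* By (1), the equations (2) imply $e_2=0$. Conversely, $x$ and $\lambda$ have no common zero on $X^*$ over $U$. Such a zero would have $x=z=F=0$, so it would lie over the point $(0,1,0)$ of $C$, where $\varepsilon=0$. Thus $x^3$ and $\lambda$ generate the unit ideal there, and by (1) the last two equations in (2) have a unique regular solution $\zeta$.

Over $o$ the equations (2) become $\eta=0$, $\xi^5+1=0$, with $\zeta$ arbitrary. At these points the differentials of the first two equations are $-dy$ and $d\eta$. The differential of the third contains $d\xi$ with coefficient $-5\xi^4\neq0$. $\square$

Let $X$ be obtained by gluing $X^*$ and $W$, and let $\sigma:X\to\mathbf C^3$ be the projection. This is an affine morphism of finite type, so $X$ is a smooth affine threefold. It is irreducible because $\{F\neq0\}$ is dense. Let $B$ be its ring of regular functions.

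The divisor of $F$ has pure dimension 2, so it is the closure of $E^*$, and $F$ is prime in $B$. Since $B[1/F]=\mathbf C[x,y,z][1/F]$, the ring $B$ is factorial and its units are constant.

**Proposition 2.3.** *The threefold $X$ is contractible.*

*Proof.* We follow the method of [KaZa]. Put $V=\mathbf C^3\setminus S=X^*\setminus E^*$. As $F$ is weighted homogeneous, $F:V\to\mathbf C^*$ is a fibration with the simply connected fiber $xy=z^4+1$. So $\pi_1(V)=\mathbf Z$. A meridian of $E^*$ is a generator, because $F$ has a simple zero along $E^*$. Hence $X^*$ is simply connected, and the boundary map $H_2(X^*,V)=\mathbf Z\to H_1(V)$ is injective. Therefore $H_2(V)\to H_2(X^*)$ is surjective.

The morphism $\sigma|_{X^*}$ is transversal to $S\setminus o$. The Thom isomorphisms therefore identify the map $H_3(X^*,V)\to H_3(\mathbf C^3\setminus o,V)$ with
$$H_1(C\setminus o)\to H_1(S\setminus o)=\mathbf Z/4 .$$
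The universal covering of $S\setminus o$ is $(s,t)\mapsto(s^4,t^4,st)$. At a root of $\rho$ the function $x$ has a simple zero, so a small loop around this root generates $\mathbf Z/4$. Thus the map above is surjective. So is $H_3(\mathbf C^3\setminus o,V)\to H_2(V)$, since $H_2(\mathbf C^3\setminus o)=0$. It follows that $H_2(V)\to H_2(X^*)$ is zero, whence $H_2(X^*)=0$.

Adding five lines changes neither $\pi_1$ nor $H_2$. The Euler characteristic of $X$ is $e(V)+e(E^*)+5=0-4+5=1$. An affine threefold has the homotopy type of a complex of dimension at most 3, so $H_3(X)$ is free and the higher groups vanish. Hence $H_3(X)=0$, and $X$ is contractible. $\square$

**Remark 2.4.** The map $u\mapsto(x,z/x)=(u^4+u^9,u^{-3})$ belongs to a known series of embeddings of $\mathbf C^*$ into $\mathbf C^2$ [CKR]. The local model $W$ was suggested by the actions on $\mathbf C^3$ that come from local slice constructions.

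**3. Crosses and their degrees.**

A *datum* is a pair $b=(p,q)$ of polynomials in one variable, with $p$ nonconstant, that parametrizes a plane curve birationally. Put
$$|b|=\deg p,\qquad j(b)=\min_{k\in\mathbf C[t]}\deg\big(q+p\,k(p)\big).$$
Two data are *equivalent* if they differ by nonzero scalar factors and a substitution $q\mapsto q+p\,k(p)$. Let $\varphi_b(s,t)$ be the equation of the curve, monic in $t$. It is irreducible of degree $|b|$ in $t$. If $p$ divides a power of $q$, then $\varphi_b(0,t)=t^{|b|}$.

A *cross* with *signature* $(a,b)$ is a triple $(f,g,r)$ in $B$, where $f$ and $g$ are non-associated primes and
$$B[1/f]=\mathbf C\big[f^{\pm1},g,r,\varphi_a(f,r)/g\big],\qquad B[1/g]=\mathbf C\big[g^{\pm1},f,r,\varphi_b(g,r)/f\big].\tag{3}$$
Then $(g,f,r)$ is a cross with signature $(b,a)$.

**Lemma 3.1.** *The triple $(F,x,z)$ is a cross with signature $a_0=(-v^4,v)$, $b_0=(u^4\rho,u\rho)$. Furthermore, ${\rm ML}(X)=\mathbf C$.*

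*Proof.* The element $x$ is prime in $B[1/F]$ and is not divisible by $F$, so it is prime in $B$. The first equality in (3) holds since $\varphi_{a_0}(F,z)=z^4+F=xy$. On $\{x\ne0\}\subset\mathbf C^3$ the functions $x,z,F$ are coordinates, and the ideal $I$ of $C$ is generated by $F$ and $\varphi_{b_0}(x,z)$. By Lemma 2.1, $B[1/x]$ is obtained by adjoining $I/F$. This is the second equality.

The first ring in (3) has a locally nilpotent derivation killing $f$ and $g$, and another one killing $f$ and $\varphi_a/g$. The second ring has one killing $g$ and $\varphi_b/f$. After multiplication by a high power of $f$, respectively $g$, they preserve $B$. The second of them moves $g$ and the third moves $f$. So they are linearly independent over the fraction field of $B$, and their common kernel is $\mathbf C$. $\square$

Let $S_n=\{xy=z^n\}$ with $n\geq3$. By [ML90], ${\rm Aut}\,S_n$ is generated by the scalings, the involution $x\leftrightarrow y$, and the automorphisms that fix $x$ and send $z$ to $z+x\,k(x)$.

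If $b=(p,q)$ and $p\mid q^n$, then $(p,q^n/p,q)$ is a curve $C_b\subset S_n$. Let $O_n(b)$ be the set of pairs formed by the first and third coordinates of the images of $C_b$ under ${\rm Aut}\,S_n$.

**Lemma 3.2.** *Let $p\mid q^n$ and $2|b|<n\,j(b)$. If $b'\in O_n(b)$ is not equivalent to $b$, then*
$$|b'|>|b|,\qquad j(b')\ge j(b),\qquad 2|b'|>n\,j(b').$$

*Proof.* Up to equivalence, $b'=(p_m,q_m)$ for some $m\geq1$. Here $(p_0,q_0)=b$ and
$$q_{i+1}=q_i+p_i\,k_i(p_i),\qquad p_{i+1}=q_{i+1}^n/p_i ,$$
with $k_i\neq0$ for $i\ge1$. As $\deg q_1\geq j(b)$, we get
$$\deg p_1=n\deg q_1-|b|>\tfrac n2\deg q_1>|b| .$$

Suppose that $i\ge1$ and $\deg p_i>\frac n2\deg q_i$. Then $\deg q_{i+1}\ge\deg p_i>\deg q_i$. Hence $\deg p_{i+1}\ge(n-1)\deg q_{i+1}$, which exceeds both $\frac n2\deg q_{i+1}$ and $\deg p_i$.

Finally, $j(b')=\deg q_m$ because $\deg q_m<\deg p_m$. $\square$

Call a pair of data $a=(p_a,q_a)$, $b=(p_b,q_b)$ *good* if
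$$|a|,|b|\ge4,\qquad j(a)j(b)\ge4,\qquad p_a\mid q_a^{|b|},\qquad p_b\mid q_b^{|a|}.$$

**Proposition 3.3.** *There is a set $\Sigma$ of good pairs that contains $(a_0,b_0)$, is stable under $(a,b)\mapsto(b,a)$, and contains $(a,b')$ whenever $(a,b)\in\Sigma$ and $b'\in O_{|a|}(b)$.*

*Proof.* We consider unordered pairs, and data up to equivalence. Say that a good pair $\{a,b\}$ is *minimal in* $b$ if $2|b|<|a|\,j(b)$. We have
$$|a_0|=4,\quad j(a_0)=1,\quad |b_0|=9,\quad j(b_0)=6 .$$
So $\{a_0,b_0\}$ is good, and it is minimal in both members since $18<24$ and $8<9$.

A *forward step* replaces a good pair $\{a,b\}$ that is minimal in $b$ by $\{a,b'\}$, where $b'\in O_{|a|}(b)$ is not equivalent to $b$. By Lemma 3.2 the new pair is good. It is minimal in $a$, because
$$|b'|\,j(a)>\tfrac12|a|\,j(a)j(b')\ge2|a| .$$

Let $\Sigma$ consist of the pairs reached from $\{a_0,b_0\}$ by forward steps. Every nontrivial replacement in $\{a_0,b_0\}$ is a forward step. Let $\{a,b'\}$ come from $\{a,b\}$ by a forward step. A nontrivial replacement of $a$ in it is again a forward step. A replacement of $b'$ gives $\{a,b\}$ or another forward step from $\{a,b\}$, since $O_{|a|}(b')=O_{|a|}(b)$. $\square$

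**4. Actions that preserve a member of a cross.**

We use three known results.

(A) [Da03] Let $K$ be a field of characteristic zero and let $\varphi\in K[z]$ be nonconstant. Every kernel in $K[x,y,z]/(xy-\varphi(z))$ has the form $K[\alpha(x)]$. Here $\alpha$ is a product of the involution $x\leftrightarrow y$ and automorphisms that fix $x$ and send $z$ to $z+x\,k(x)$.

(B) [BML] A smooth complex affine surface with trivial Makar-Limanov invariant and trivial canonical class is isomorphic to a surface $xy=\varphi(z)$, where $\varphi$ has simple roots.

(C) [Ka04, Lemma 2.1, Remark 3.3, Theorem 5.4] Consider a nontrivial action on a smooth contractible affine threefold. Its quotient morphism is surjective and contracts no surface to a point. The preimage of an irreducible curve is reduced and irreducible. If the action is free and the quotient is smooth, then the action has a slice.

Throughout this section $(f,g,r)$ is a cross with signature $(a,b)\in\Sigma$, and $A\subset B$ is a kernel containing $f$. Put
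$$n=|a|,\qquad \varphi=\varphi_a,\qquad K=\mathbf C(f),\qquad B_0=\mathbf C[f,g,r,\varphi(f,r)/g].$$
By (3), $B_0\subset B$ and $B_0[1/f]=B[1/f]$.

The variety $X_0={\rm Spec}\,B_0$ is the hypersurface $g\tilde g=\varphi(f,r)$. It is factorial because $\varphi$ is irreducible. Each fiber of $f$ on $X_0$ is irreducible, reduced and has only constant units. The zero fiber is $S_n$.

Let $E=\{f=0\}\subset X$. By (3), $E$ maps dominantly to $C_b\subset S_n$, and the valuation of $E$ is the order of vanishing along $C_b$ in $X_0$. The form $\omega_0=df\wedge dg\wedge dr/g$ generates the canonical sheaf of $X_0$. Again by (3), $\omega=\omega_0/f$ generates that of $X$.

Let $B_K=B\otimes_{\mathbf C[f]}K$. By (A), $A\otimes K=K[\alpha(g)]$ for an automorphism $\alpha$ of $B_K$ that preserves $\omega_0$ up to sign. As $B_0$ is free over $\mathbf C[f]$, the module $(K+K\alpha(g))\cap B_0$ has a basis of the form $1,g'$. Then $g'$ is nonconstant on every fiber of $f$ in $X_0$.

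Define a derivation $D_0$ of $B_0$ by
$$D_0(s)\,\omega_0=df\wedge dg'\wedge ds .$$
On $B_K$ it is a $K$-multiple of the $\alpha$-conjugate of $g\,\partial/\partial r$, so it is locally nilpotent. It induces a nonzero locally nilpotent derivation on each fiber of $f$. Let $\bar D_0$ be the one on $S_n$.

**Lemma 4.1.** *Every nonconstant element of $\ker\bar D_0$ has degree at least 4 on $C_b$. Furthermore, $A=\mathbf C[f,g']$.*

*Proof.* By (A), $\ker\bar D_0=\mathbf C[g_1]$, where $g_1$ is the first coordinate of an automorphism of $S_n$. By Proposition 3.3 the degree of $g_1$ on $C_b$ is at least 4. This proves the first statement.

In particular $g'$ is nonconstant on $E$. It is also nonconstant on the other fibers of $f$ in $X$. Hence $K[g']\cap B=\mathbf C[f,g']$. $\square$

The derivation $D=fD_0$ satisfies $D(s)\,\omega=df\wedge dg'\wedge ds$. So it is a locally nilpotent derivation of $B$ with kernel $A$.

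It vanishes on no surface. Such a surface would be the preimage of a curve in ${\rm Spec}\,A$. By (C) this preimage is reduced and dominates the curve, so $df\wedge dg'\neq0$ at its general point.

Write $\gamma=c_1(f)g'+c_0(f)$ for the $K$-multiple of $\alpha(g)$ in which $c_1$ and $c_0$ are coprime polynomials.

**Lemma 4.2.** *The ideal $D(B)\cap A$ is generated by an element $P=\gamma\cdot c(f)$, where $c$ is a polynomial with $c(0)=0$. No locally nilpotent derivation with kernel $A$ has a slice.*

*Proof.* That the ideal is principal is shown as in [DaKa]. The $A$-module $\ker D^2$ is finitely generated of rank 2. It is reflexive, because primes of $A$ remain prime in $B$. So it is locally free. Its element $1$ is unimodular, since the quotient morphism is surjective. Hence $\ker D^2/A\simeq D(B)\cap A$ is locally free of rank one, and so it is principal.

The derivation $g\,\partial/\partial r$ of $B_K$ sends $r$ to $g$. It has no slice, because $B_K/(g)$ contains the extension $K[r]/(\varphi)$ of $K$, of degree $n>1$. Therefore $P=\gamma\cdot c(f)$.

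Suppose that $f\nmid P$, or that some derivation with kernel $A$ has a slice. Then the function field of $E$ is purely transcendental over $\mathbf C(g')$. But it contains the function field of $C_b$, which by Lemma 4.1 is an algebraic extension of $\mathbf C(g')$ of degree at least 4. This is a contradiction. $\square$

**Proposition 4.3.** *Let $A'$ be a kernel with $A\cap A'\ne\mathbf C$ and $f\notin A'$. Then there is a cross $(f,g',r')$ with $g'\in A'$ whose signature belongs to $\Sigma$.*

*Proof.* The ring $A\cap A'$ has transcendence degree one and is algebraically closed in $B$. Being a subring of $A$, it equals $\mathbf C[w]$ for some $w$ [AEH]. Let $L$ be an algebraic closure of $\mathbf C(w)$. As a field, $L$ is isomorphic to $\mathbf C$.

The surface ${\rm Spec}\,(B\otimes_{\mathbf C[w]}L)$ is smooth and irreducible, and its canonical class is trivial. It has two distinct kernels, $A\otimes L$ and $A'\otimes L$, so its Makar-Limanov invariant is trivial. By (B) and (A) we can write it as $x_1y_1=\psi(z_1)$ with $A\otimes L=L[x_1]$. Since $D$ vanishes on no surface, it induces a constant multiple of
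$$x_1\,\partial/\partial z_1+\psi'(z_1)\,\partial/\partial y_1 .$$
Kernels and images commute with flat base change. Thus $P$ divides $x_1$ in $L[x_1]$.

The general fiber of $w$ on ${\rm Spec}\,A$ is a line, so $A=\mathbf C[w,t]$ for some $t$ [AM], [Su]. By the above, $\deg_tP\le1$. On the other hand $\deg_tf\ge1$, since $f\notin A'$. Lemma 4.2 now shows that $c(f)$ is a constant multiple of $f$, and that $\gamma\in\mathbf C[w]$.

Being irreducible, $\gamma$ has degree one in $w$. So its zero set is a line, which forces $c_1$ to be constant. Replacing $g'$ by $\gamma$, we may assume that
$$g'\in A',\qquad \alpha(g)\in Kg',\qquad P=fg' .$$

Choose $r'\in B$ with $Dr'=fg'$, that is, $D_0r'=g'$. We claim that $r'\in B_0$. Otherwise take the least $s\geq1$ with $r_0=f^sr'\in B_0$. Then $D_0r_0=f^sg'$, so $r_0|_{S_n}\in\ker\bar D_0$. Also $r_0$ vanishes on $E$, and hence on $C_b$. By Lemma 4.1, $r_0|_{S_n}=0$. So $r_0\in fB_0$, contrary to the choice of $s$.

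As $\alpha$ preserves $\omega_0$ up to sign, $D_0\alpha(r)=\pm g'$. After changing the sign of $r'$ if necessary,
$$r'\in\alpha(r)+\mu(f)+g'K[g']$$
for a rational function $\mu$. Then $\varphi(f,r'-\mu(f))\in g'B_K$.

No component of the surface $\{g'=0\}\subset X_0$ lies in a fiber of $f$. Since $\varphi$ is monic in $r$, the function $\mu(f)$ is therefore regular on the normalization of this surface. The surface meets every fiber of $f$, because $g'$ is nonconstant there and so is not a unit. Hence $\mu$ is a polynomial, and we replace $r'$ by $r'-\mu(f)$. As $g'$ is coprime to all nonzero polynomials in $f$, we get $\varphi(f,r')/g'\in B_0$.

Put $B_0'=\mathbf C[f,g',r',\varphi(f,r')/g']\subset B_0$. By construction $B_0'\otimes K=B_K$. On each fiber $f=e$ the functions $g'$ and $r'$ are algebraically independent, since $g'$ is nonconstant, $D_0g'=0$ and $D_0r'=\pm g'$. Hence the two-dimensional domain $B_0'/(f-e)$ embeds into $B_0/(f-e)$ for every $e\in\mathbf C$. It follows that $B_0'=B_0$.

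Thus $g\mapsto g'$, $r\mapsto r'$ defines an automorphism of $X_0$ over the $f$-line, and it restricts to an automorphism of $S_n$. So the restriction $b'$ of $(g',r')$ to $C_b$ lies in $O_n(b)$, and $(a,b')\in\Sigma$.

It remains to check (3) for $(f,g',r')$. The first equality follows from $B_0'=B_0$. For the second, note that $B_0[1/g']=\mathbf C[f,g'^{\pm1},r']$, and that in this ring $C_b$ is given by $f=\varphi_{b'}(g',r')=0$. In
$$R=B_0[1/g'][\varphi_{b'}(g',r')/f]$$
the element $f$ is prime, and its valuation is the order of vanishing along $C_b$. The same is true in $B[1/g']$. Since $R[1/f]=B[1/(fg')]$, we conclude that $R=B[1/g']$. Finally, $g'$ is prime in $B$ because it is prime in $A$. $\square$

**5. Main theorem.**

**Proof of Theorem 1.** By Proposition 2.3 and Lemma 3.1, $X$ is smooth and contractible, and ${\rm ML}(X)=\mathbf C$. Call $f\in B$ *marked* if it is the first member of a cross with signature in $\Sigma$. The second member of such a cross is then marked as well. By Lemma 3.1 the function $F$ is marked. Let $\Phi_0$ be a nontrivial action that preserves $F$, for instance the first of the three constructed in that lemma.

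Suppose that a kernel $A$ contains a marked function $f$, and that a kernel $A'$ has a nonconstant element in common with $A$. Then either $f\in A'$, or $A'$ contains the marked function $g'$ of Proposition 4.3. By induction, the ring of invariants of $\Phi_m$ contains a marked function. By Lemma 4.1 the quotient of $\Phi_m$ is $\mathbf C^2$. By Lemma 4.2 the action $\Phi_m$ has no slice, so by (C) it is not free. $\square$

**Proof of Corollary 2.** If $X\not\simeq\mathbf C^3$, the answer to (II) is negative. Suppose that $X\simeq\mathbf C^3$. A local slice construction preserves a nonconstant invariant, and so does multiplication by an invariant factor. Theorem 1 then shows that $\Phi_0$ cannot be obtained from a translation, so the answer to (I) is negative. $\square$

**Remark 5.1.** (1) The proof in [Ka04] uses only the smoothness, factoriality and homology of $\mathbf C^3$, together with the smoothness of the quotient. Theorem 1 shows that these properties do not suffice for a positive answer to (I), even together with the triviality of the Makar-Limanov invariant.

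(2) To prove that $X\not\simeq\mathbf C^3$ it would be enough to show that every kernel in $B$ contains a marked function. We do not know how to do this.
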